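\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\textnormal{(\roman*)}},noitemsep}

\newcommand{\U}{\mathbb{U}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
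\newtheorem{introtheorem}{Theorem}

\title{Simplicity and homomorphic images of the automorphism group of the Urysohn diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hallb\"ack proved that the automorphism group of the Urysohn diversity is a universal Polish group. We show that this group is abstractly simple, and that each of its non-trivial homomorphisms into a separable group is a topological embedding, so that the target is universal too. Every non-identity element is a product of three conjugates of any other, and three is optimal. The same holds for the rational Urysohn diversity. For unbounded isometries of the Urysohn metric space, the method lowers Tent and Ziegler's bound of eight conjugates to the optimal three.
\end{abstract}

\section{Introduction}
A metric measures how far apart two points are. A diversity, in the sense of Bryant and Tupper \cite{BT}, measures how spread out a finite set is. It will be convenient to allow distinct points at distance zero, so we give the definition in the following form.

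\begin{definition}
A \textnormal{\textbf{pseudo-diversity}} is a set with a map $\delta$ from its finite subsets to $[0,\infty)$ such that
\begin{enumerate}
\item $\delta(A)=0$ if $|A|\leq 1$,
\item $\delta(A)\leq\delta(B)$ if $A\subset B$,
\item $\delta(A\cup B)\leq\delta(A)+\delta(B)$ if $A\cap B\neq\emptyset$.
\end{enumerate}
It is a \textnormal{\textbf{diversity}} if $\delta(A)>0$ whenever $|A|\geq 2$, and it is \textnormal{\textbf{rational}} if $\delta$ takes values in $\Q$.
\end{definition}

We write $A\cup x$ for $A\cup\{x\}$ and $d(x,y)$ for $\delta(\{x,y\})$. Then $d$ is a pseudometric and
\begin{equation}\label{lip}
|\delta(A\cup x)-\delta(A\cup y)|\leq d(x,y).
\end{equation}
In particular, identifying points at distance zero produces a diversity.

Bryant, Nies and Tupper \cite{BNT} constructed the \emph{Urysohn diversity} $\U$. It is the unique complete separable diversity that contains all separable diversities and is \emph{ultrahomogeneous}, meaning that isomorphisms between finite subsets extend to automorphisms. The metric space $(\U,d)$ is the Urysohn space. Hallb\"ack \cite{Hall} began the study of $\aut(\U)$, equipped with the topology of pointwise convergence. He proved that it contains every Polish group as a topological subgroup, as Uspenskij \cite{Usp} had done for the isometry group $\iso(\U,d)$. He also showed that $\U$ is the completion of the Fra\"iss\'e limit $\U_\Q$ of the finite rational diversities, that $\aut(\U_\Q)$ has ample generics, and that $\aut(\U)$ has a dense conjugacy class.

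Our first result strengthens the universality theorem. Universality is inherited by every separable group that receives a non-trivial homomorphism from $\aut(\U)$, with no assumption of continuity or injectivity (cf.~Theorems \ref{embedding} and \ref{three} below).

\begin{introtheorem}\label{intro1}
$\aut(\U)$ is simple as an abstract group, and every non-trivial homomorphism from $\aut(\U)$ into a separable Hausdorff topological group $H$ is an embedding of topological groups. In particular, every such $H$ contains a copy of every Polish group.
\end{introtheorem}

The statement about homomorphisms has a known counterpart for $\iso(\U,d)$, obtained by combining the automatic continuity theorem of Sabok \cite{Sabok} (see also \cite{Mal,RS}) with the minimality theorem of Ghadernezhad and de la Nuez Gonz\'alez \cite{GN}. Simplicity has none, since the \emph{bounded} isometries, those with $\sup_x d(x,gx)<\infty$, form a proper non-trivial normal subgroup of $\iso(\U,d)$ \cite{CV,TZ}. Thus Hallb\"ack's universal group is not isomorphic to Uspenskij's, even abstractly.

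We prove simplicity with the best possible bounds (cf.~Theorem \ref{three}).

\begin{introtheorem}\label{intro2}
Let $G$ be $\aut(\U)$ or $\aut(\U_\Q)$. The product of any three non-trivial conjugacy classes of $G$ contains $G\setminus\{1\}$, and the product of any four is $G$. Neither number can be lowered.
\end{introtheorem}

The closest earlier result is due to Tent and Ziegler \cite{TZ}. They introduced automorphisms that \emph{move maximally}, and used Baire category to show that every isometry of the Urysohn space is a product of eight conjugates of any unbounded one. A recent account of their method and its descendants is in \cite{BSWY}. We use their notion but replace the category argument by a direct construction, which also improves their theorem (cf.~Theorem \ref{metric}).

\begin{introtheorem}\label{intro3}
Let $g$ be an unbounded isometry of the Urysohn metric space. Every unbounded isometry is a product of three conjugates of $g$, and every isometry is a product of four. The number three cannot be lowered.
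\end{introtheorem}

The models for Theorems \ref{intro2} and \ref{intro3} are the theorems on three conjugates of Droste \cite{Droste} for the infinite symmetric group and of Truss \cite{Truss} for the random graph. Theorem \ref{intro2} does not decide whether the identity lies in $C^3$ for every single non-trivial class $C$ of $\aut(\U)$, and we leave this open.

Section \ref{secglue} extends Hallb\"ack's free amalgam to any number of pieces. Section \ref{sechom} treats homomorphisms into separable groups. In Section \ref{secmax} we show that \emph{every} non-trivial automorphism moves maximally, which is where diversities differ from metric spaces. Section \ref{secprod} shows that any two products of two non-trivial conjugacy classes intersect, and deduces Theorems \ref{intro2} and \ref{intro3}.

\section{Gluing diversities}\label{secglue}
We first fix some notation. For finite sets, $d(A,B)$ is the least distance between a point of $A$ and a point of $B$. For tuples, $\bar a\cong\bar b$ means that $a_i\mapsto b_i$ is an isomorphism. The pointwise stabiliser of $X$ in a group $G$ is $G_X$. We use the \emph{extension property} of $\U$ \cite{BNT} in this form: if $S$ is a finite pseudo-diversity, then every $\delta$-preserving map from a subset of $S$ to $\U$ extends to one on $S$. We then say that we \emph{realise} $S$ in $\U$. The same holds in $\U_\Q$ for rational $S$.

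\begin{definition}
Let $S$ be a union of sets $P_i$, called \textnormal{\textbf{pieces}}, whose intersection graph is connected, and let $\delta_i$ be a pseudo-diversity on $P_i$. A \textnormal{\textbf{cover}} of a finite set $B\subset S$ is a finite family of finite sets, each assigned to a piece containing it, which has connected intersection graph and whose union contains $B$. Its \textnormal{\textbf{cost}} is the sum of the values of its members in their pieces. The pseudo-diversity \textnormal{\textbf{glued}} from the pieces is given by letting $\delta(B)$ be the infimum of the costs of the covers of $B$.
\end{definition}

The axioms are immediate, because covers of intersecting sets can be joined. Moreover, $\delta$ is the largest pseudo-diversity on $S$ with $\delta\leq\delta_i$ on each $P_i$. We refer to this as \emph{maximality}. It implies that gluing may be carried out in stages. A piece \textbf{embeds} if $\delta=\delta_i$ on it. A \textbf{block of weight $r$} is a piece in which all sets with at least two points have value $r$.

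If $|B|\geq2$, the following operations on a cover of $B$ do not increase its cost: merging two intersecting members assigned to the same piece, deleting a point outside $B$ that lies in only one member, and discarding a member with at most one point. So it suffices to consider \textbf{reduced} covers, those to which none of these operations applies.

The \textbf{free amalgam} of \cite[Definition 3.6]{Hall} is the case of two pieces that agree on their intersection $X$. We always take $X$ finite and non-empty. For subsets of a pseudo-diversity we write
\[A\ind_X B\]
if $A\cap B\subset X$ and $A\cup X\cup B$ is the free amalgam of $A\cup X$ and $X\cup B$.

\begin{lemma}\label{glue}
\leavevmode
\begin{enumerate}
\item In the free amalgam of $P$ and $Q$ over $X$, both pieces embed, and $A\ind_XB$ for all $A\subset P$ and $B\subset Q$. For $a\in P$ and $b\in Q$ we have $d(a,b)=\min_{x\in X}\big(d(a,x)+d(x,b)\big)$.
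\item If $P\cup Q$ is glued from pieces each of which lies in $P$ or in $Q$, and $X=P\cap Q$ is finite and non-empty, then $P\ind_XQ$.
\item Let the pieces be $P_0,P_1,\ldots$. Suppose that each $P_k$ with $k\geq1$ meets the union of the earlier pieces in a finite non-empty subset of a single earlier piece, and agrees with that piece there. Then all pieces embed.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In a reduced cover of $F\subset A\cup X\cup B$, a point outside $F$ lies in two members assigned to different pieces, hence in $X$. So only subsets of $A\cup X$ and of $X\cup B$ occur. Taking $A$ or $B$ empty shows that the pieces embed, and $A\ind_XB$ follows. A cover of $\{a,b\}$ yields a path from $a$ to $b$ whose steps lie in distinct members. This path visits $X$, which gives the formula for $d$.

(ii) By maximality, $\delta$ is at most the free amalgam of its restrictions to $P$ and $Q$. That amalgam is at most $\delta_i$ on each piece $P_i$, so it is at most $\delta$.

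(iii) Apply (i) inductively, noting that a cover involves only finitely many pieces.
\end{proof}

Let $G$ be the automorphism group of $\U$ or $\U_\Q$. By realising free amalgams we see that for all finite $A$, $B$ and $X\neq\emptyset$ there is $u\in G_X$ with $uA\ind_XB$.

\section{Universality of homomorphic images}\label{sechom}
In this section $G=\aut(\U)$. We show first that homomorphisms into separable groups are continuous, and then that the topology of $G$ has no proper weakening other than the indiscrete one. The first part follows the scheme of Sabok \cite{Sabok} and Malicki \cite{Mal}: pass to a countable substructure to obtain a stabiliser, and then use the stabiliser of a second, generic tuple.

We need two published results. In the second, an \emph{$n$-system} is a structure in the given class together with $n$ partial automorphisms of it.

\begin{theorem}[{\cite[Theorem 5.6]{Hall}}]\label{eppa}
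Every finite diversity $A$ is contained in a finite diversity $B$ such that all isomorphisms between subsets of $A$ extend to automorphisms of $B$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 6.2 and 1.10]{KR}}]\label{kr}
Suppose that for every $n$ the $n$-systems of a Fra\"iss\'e class have the joint embedding property and the weak amalgamation property. (The latter holds if a cofinal subclass has the amalgamation property.) Then the automorphism group of the limit, with its permutation group topology, has ample generics, and all its homomorphisms into separable groups are continuous.
\end{theorem}

\begin{lemma}\label{stab}
Let $\pi\colon G\to H$ be a homomorphism into a separable group and let $V$ be an identity neighbourhood in $H$. Then $G_X\subset\pi^{-1}(V)$ for some finite $X\subset\U$.
\end{lemma}
\begin{proof}
Otherwise choose $f_X\in G_X\setminus\pi^{-1}(V)$ for every finite $X$. By closing off in countably many steps, we find a countable dense set $D\subset\U$ and a countable group $\Q\leq\Lambda\leq\R$ such that:
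\begin{itemize}[noitemsep]
\item $D$ is $\Lambda$-valued, and every $\Lambda$-valued one-point extension of a finite subset of $D$ is realised in $D$;
\item for $\Lambda$-valued $A$, the diversity $B$ of Theorem \ref{eppa} can be chosen $\Lambda$-valued;
\item $f_X(D)=D$ for all finite $X\subset D$.
\end{itemize}
Then $D$ is the Fra\"iss\'e limit of the finite $\Lambda$-valued diversities.

The hypotheses of Theorem \ref{kr} are checked as in \cite[Theorem 5.7]{Hall}. The non-empty $n$-systems whose maps are total are cofinal. Two of them are amalgamated over a third by the free amalgam, and jointly embedded by gluing them to a block of large rational weight on their disjoint union. In both cases the unions of corresponding automorphisms preserve every piece, and so are automorphisms.

Hence $\aut(D)\to G\to H$ is continuous for the permutation group topology. Thus $\pi(f_X)\in V$ for some finite $X\subset D$, a contradiction.
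\end{proof}

Next we identify the generic tuples. Fix a tuple $\bar a$ of $n\geq1$ distinct points of $\U$, and two disjoint sets of symbols $X=\{x_1,\ldots,x_n\}$ and $Y=\{y_1,\ldots,y_n\}$. For $w\in G$ let $\rho_w$ be the pseudo-diversity on $X\cup Y$ pulled back along $x_i\mapsto a_i$, $y_i\mapsto wa_i$. A set is \emph{mixed} if it meets both $Y$ and the complement of $Y$.

\begin{definition}
A pseudo-diversity $\rho$ on $X\cup Y$ is \textnormal{\textbf{strict}} if
\[\rho(B)<\sum_{E\in\E}\rho(E)\]
whenever $\E$ is a set of subsets of size at least two, with connected intersection graph and at least one mixed member, such that $B\subset\bigcup\E$ and $\E\neq\{B\}$.
\end{definition}

These are finitely many inequalities, so the set of $w$ with $\rho_w$ strict is open.

\begin{lemma}\label{dense}
For all $w_0\in G$ and $\epsilon>0$ there is $w\in G$ such that $\rho_w$ is strict and $d(wa_i,w_0a_i)\leq\epsilon$ for all $i$.
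\end{lemma}
\begin{proof}
Let $\rho=\rho_{w_0}$. Choose $\sigma>0$ with $2n\sigma<d(a_i,a_j)$ for all $i\neq j$, and choose $r>\rho(X)+2n\sigma$. Let $\nu$ agree with $\rho$ on subsets of $X$ and of $Y$, and put $\nu(B)=r+\sigma|B|$ for mixed $B$. All values of $\nu$ are at most $r+2n\sigma$. A mixed set together with any other set of size at least two costs more than that, and a mixed set costs more than each of its proper subsets. A connected family without mixed members lies in $X$ or in $Y$. Hence $\nu$ is a strict diversity, and so is $\rho'=(1-\lambda)\rho+\lambda\nu$ for $0<\lambda\leq1$. Take $\lambda$ so small that $|\rho-\rho'|\leq\epsilon/n$.

Let $Y'$ be a new copy of $Y$. Glue $(X\cup Y,\rho)$, $(X\cup Y',\rho')$ and the blocks $\{y_i,y_i'\}$ of weight $\epsilon$. We claim that the first two pieces embed. Consider a reduced cover of a subset of one of them. If no member is assigned to a block, Lemma \ref{glue}(i) applies. Otherwise identify each $y_i'$ with $y_i$, to obtain a cover inside the piece in question. The block members collapse, which saves at least $\epsilon$. The members assigned to the other piece are disjoint, so there are at most $n$ of them, and each changes its cost by at most $\epsilon/n$. This proves the claim.

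Now realise the result in $\U$, sending $X$ to $\bar a$ and $Y$ to $w_0\bar a$, and let $w$ map $\bar a$ to the image of $Y'$.
\end{proof}

\begin{lemma}\label{nbhd}
If $\rho_w$ is strict, then $G_{\bar a}\,G_{w\bar a}\,G_{\bar a}$ is an identity neighbourhood in $G$.
\end{lemma}
\begin{proof}
Let $\rho=\rho_w$, let $\gamma>0$ be the least gap in the inequalities defining strictness, and put $\eta=\gamma/(n^2+n)$. Suppose $f\in G$ and $d(a_i,fa_i)<\eta$ for all $i$. Let $X'$ be a new copy of $X$ and glue three pieces: $P_1=X\cup Y$ and $P_2=X'\cup Y$, both carrying $\rho$, and $P_3=X\cup X'$, pulled back along $x_i\mapsto a_i$, $x_i'\mapsto fa_i$. They agree on their overlaps. Let $\phi$ fix $X\cup Y$ and send $x_i'$ to $x_i$. It preserves values on $P_1$ and $P_2$, and by \eqref{lip} it changes values on $P_3$ by at most $n\eta$.

We claim that all three pieces embed. Take a reduced cover of $B\subset P_k$. If no member is mixed, the cover lies entirely in $Y$ or entirely in $P_3$, and so costs at least $\delta_k(B)$. Suppose that some member $E$ is mixed, and let $\E$ be the set of those $\phi$-images of members that have at least two points. If $\E=\{\phi B\}$, then $B$ is mixed and $E$ alone costs $\rho(\phi B)=\delta_k(B)$. If not, then strictness applies. At most $n$ members are assigned to $P_3$, so the cost is at least
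\[\rho(\phi B)+\gamma-n^2\eta\geq\delta_k(B)+\gamma-(n^2+n)\eta=\delta_k(B).\]
This proves the claim.

Realise the result in $\U$, sending $X$ to $\bar a$ and $Y$ to $w\bar a$. Since $P_2$ embeds, the image of $X'$ is $u\bar a$ for some $u\in G_{w\bar a}$. Since $P_3$ embeds, $(\bar a,u\bar a)\cong(\bar a,f\bar a)$. By ultrahomogeneity, $f\in G_{\bar a}uG_{\bar a}$.
\end{proof}

\begin{prop}\label{ac}
Every homomorphism $\pi$ from $G$ into a separable group $H$ is continuous.
\end{prop}
\begin{proof}
Let $V$ be a symmetric identity neighbourhood in $H$ and let $W=\pi^{-1}(V)$. It suffices to show that $W^5$ is an identity neighbourhood. As $H$ is separable, countably many translates of $W$ cover $G$. By Baire's theorem, $W$ is dense in some basic open set $O=\{w: d(wa_i,w_0a_i)<\epsilon\text{ for all }i\}$. By Lemma \ref{stab} we may enlarge $\bar a$ so that $G_{\bar a}\subset W$. By Lemma \ref{dense}, the $w\in O$ with $\rho_w$ strict form a non-empty open set, so one of them lies in $W$. Then $G_{w\bar a}=wG_{\bar a}w^{-1}\subset W^3$, and Lemma \ref{nbhd} finishes the proof.
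\end{proof}

We turn to coarser topologies. The next result is a diversity version of \cite[Theorem C]{GN}, and the first step of its proof adapts an argument from \cite[Section 3]{GN}.

\begin{prop}\label{minimal}
A group topology $\tau$ on $G$ that is strictly coarser than pointwise convergence is indiscrete.
\end{prop}
\begin{proof}
In this proof, ``neighbourhood'' means $\tau$-neighbourhood of the identity, and $X,Y,Z$ denote finite non-empty subsets of $\U$. Every neighbourhood contains some $G_Y$. There are $a\in\U$ and $\epsilon>0$ such that $\{g:d(a,ga)<2\epsilon\}$ is not a neighbourhood. By conjugation, the same holds for every $a$. Consider the statement
\[P(X,r):\quad\text{every neighbourhood contains some $G_Y$ with $d(X,Y)\geq r$.}\]
When proving it for a neighbourhood $V$, we let $W$ be a symmetric neighbourhood with $W^3\subset V$.

\emph{Step 1: $P(\{a\},\epsilon)$ holds for all $a$.} Let $G_Y\subset W$ and choose $u\in G_{\{a\}}$ with $uY\ind_{\{a\}}Y$. Pick $g\in W\cap uWu^{-1}$ with $d(a,ga)\geq2\epsilon$. If $y\in Y$ and $y'\in uY$ were both at distance less than $\epsilon$ from $ga$, we would have
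\[2\epsilon>d(y,y')=d(y,a)+d(a,y')>2\epsilon.\]
So $d(wa,Y)\geq\epsilon$ for $w=g$ or for $w=u^{-1}gu$. Both lie in $W$. Hence $G_{w^{-1}Y}\subset V$ and $d(a,w^{-1}Y)\geq\epsilon$.

\emph{Step 2: $P(X,r)$ holds for all $X$ and $r$.} Given $G_Y,G_Z\subset W$, choose $u\in G_Z$ with $uY\ind_ZX$. Then $G_{uY}\subset V$, and for $x\in X$ we have
\[d(x,uY)=\min_{z\in Z}\big(d(x,z)+d(z,Y)\big)\geq\max\{d(x,Y),\ d(x,Z)+d(Z,Y)\}.\]
Thus $P(X_1,\epsilon)$ and $P(X_2,\epsilon)$ imply $P(X_1\cup X_2,\epsilon)$, so $P(X,\epsilon)$ holds for all $X$. Choosing first $Z$ with $d(X,Z)\geq r$ and then $Y$ with $d(Z,Y)\geq\epsilon$, we see that $P(X,r)$ implies $P(X,r+\epsilon)$.

\emph{Step 3: $V^5=G$ for every symmetric neighbourhood $V$.} Let $G_X\subset V$ and $f\in G$. Choose $r>\delta(X\cup fX)$, and $Y$ with $G_Y\subset V$ and $d(X,Y)\geq r$. Call two sets \emph{$r$-apart} if every subset of their union that meets both has value $r$.

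Let $X'$ be a new copy of $X$. Glue $X\cup Y$, its copy $X'\cup Y$, and a block $X\cup X'$ of weight $r$. Identifying $X'$ with $X$ does not increase values on any piece, so the first two pieces embed. A reduced cover of a set meeting both $X$ and $X'$ has a block member or a member meeting both $X$ and $Y$. Hence $X$ and $X'$ are $r$-apart. Realising this, we find $u\in G_Y$ with $uX$ and $X$ $r$-apart.

Gluing $X\cup fX$, a new copy of $X$, and a block of weight $r$ on their union, we likewise find $v\in G$ with $vX$ and $X\cup fX$ $r$-apart. Then each of $uX$, $vX$ and $f^{-1}vX$ is $r$-apart from $X$. By ultrahomogeneity, $v$ and $f^{-1}v$ lie in $G_XuG_X$. Therefore $f\in G_XuG_Xu^{-1}G_X\subset V^5$.

By Step 3, the only neighbourhood is $G$.
\end{proof}

\begin{theorem}\label{embedding}
Every non-trivial homomorphism $\pi$ from $\aut(\U)$ into a separable Hausdorff group $H$ is a topological embedding, and $H$ then contains a copy of every Polish group.
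\end{theorem}
\begin{proof}
The group topology pulled back along $\pi$ is not indiscrete, and it is coarser than pointwise convergence by Proposition \ref{ac}. By Proposition \ref{minimal} the two coincide. So $\pi$ is injective and a homeomorphism onto its image. The last assertion follows from \cite[Theorem 1]{Hall}.
\end{proof}

\section{Maximal movement}\label{secmax}
From now on $\M$ is $\U$ or $\U_\Q$, and $G=\aut(\M)$. In the rational case, all weights and all extensions are understood to be rational. We write $y\equiv_Xy'$ if some element of $G_X$ sends $y$ to $y'$. The following is \cite[Definition 2.5]{TZ} for single points, expressed in terms of gluing.

\begin{definition}
Let $X\subset\M$ be finite and non-empty. An automorphism $g$ \textnormal{\textbf{moves $y$ maximally over $X$}} if $y$ and $gy$ are distinct points outside $X\cup gX$, and $X\cup gX\cup\{y,gy\}$ is glued from its subsets $X\cup gX$, $X\cup y$ and $gX\cup gy$. It \textnormal{\textbf{moves maximally}} if for all such $X$ and all $y_0\notin X$ it moves some $y\equiv_Xy_0$ maximally over $X$.
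\end{definition}

The next lemma shows that $G$ has no non-trivial bounded elements. The reason is that a diversity can add up the small displacements of many points.

\begin{lemma}\label{far}
Let $g\in G\setminus\{1\}$, let $W\subset\M$ be finite, and let $m\in W$ and $K>0$. There is $s\in\M$ with $s\ind_{\{m\}}W$, $d(s,m)\geq K$ and $d(s,gs)\geq K$.
\end{lemma}
\begin{proof}
Choose $a$ with $d(a,ga)=3\epsilon>0$, and $n\geq2$ with $n\epsilon\geq K+\delta(W)$. Realise the star glued from $n$ blocks $\{a,a_i\}$ of weight $\epsilon$, and let $A=\{a_1,\ldots,a_n\}$. Then $d(A,gA)\geq\epsilon$, and $\delta(A')=\epsilon|A'|$ for all $A'\subset A$ with $|A'|\geq2$.

Let $D=W\cup A\cup gA$ and $R=\delta(D)$, so that $R\geq n\epsilon\geq K$. For a new point $s$, glue $D$, a block $\{s,m\}$ of weight $R$, and a block $gA\cup s$ of weight $R+\delta(W)$. Both weights are at least $\delta(D)$, so $D$ embeds and we may realise $s$ in $\M$. Clearly $d(s,m)=R$. Every subset of $W\cup s$ can be covered at cost $R+\delta(W)$ without the second block, so that block does not affect $W\cup s$. Hence $s\ind_{\{m\}}W$.

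We claim that $\delta(A\cup s)\geq R+n\epsilon$. A reduced cover of $A\cup s$ has a block member $E_0$ containing $s$. If it has another block member, it costs at least $2R$. Otherwise the remaining members are disjoint subsets of $D$, each meeting $E_0$. If $E_0=\{s,m\}$, there is just one of them, and it contains $A$. If $E_0\subset gA\cup s$, they cover $A$ and each of them meets $gA$, so each such member $E$ costs at least $\epsilon|E\cap A|$. The claim follows in every case. By \eqref{lip},
\[d(s,gs)\geq\delta(gA\cup gs)-\delta(gA\cup s)\geq(R+n\epsilon)-(R+\delta(W))\geq K.\qedhere\]
\end{proof}

As in the metric argument of \cite[Proposition 4.1]{TZ}, a distant point with large displacement can now be used to force maximal movement.

\begin{prop}\label{max}
Every $g\in G\setminus\{1\}$ moves maximally.
\end{prop}
\begin{proof}
Let $X$ and $y_0\notin X$ be given. Put $W=g^{-1}X\cup X\cup gX$, choose $m\equiv_Xy_0$ with $m\ind_XW$, and let $K=\delta(W)+2\delta(X\cup m)$. Lemma \ref{far}, applied to $W\cup m$, gives $s$ with
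\[s\ind_{\{m\}}W,\qquad R:=d(s,m)\geq2K,\qquad d(s,gs)\geq K.\]
Choose $y\equiv_{X\cup s}m$ with $y\ind_{X\cup s}W\cup g^{-1}s$. We show that $g$ moves $y$ maximally over $X$.

Let $B\subset W$. Maximality of the amalgam over $X\cup s$ gives $\delta(B\cup y)\geq\delta(B\cup m)$, and maximality of the amalgam over $X$ gives the reverse inequality. Hence $y\equiv_Wm$. In particular $y\ind_XgX$ and $gy\ind_{gX}X$.

Let $\delta^*$ be glued from $X\cup gX$, $X\cup y$ and a copy $gX\cup y'$ of $gX\cup gy$, where $y'$ is a new symbol. Then $\delta^*\leq K$. Reading $y'$ as $gy$, we have $\delta\leq\delta^*$, and we have just seen that equality holds on sets containing at most one of $y,y'$. So it remains to prove that $\delta(A\cup\{y,gy\})\geq\delta^*(A\cup\{y,y'\})$ for $A\subset X\cup gX$. Since $d(y,s)=R$, by \eqref{lip} it suffices to prove
\begin{equation}\label{goal}
\delta(A\cup\{s,gy\})\geq R+\delta^*(A\cup\{y,y'\}).
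\end{equation}

By the choice of $y$ we have $gy\ind_{gX\cup gs}X\cup s$. Thus the left side of \eqref{goal} is the cost of a reduced cover in the free amalgam of
\[P=X\cup gX\cup\{s,gs\}\quad\text{and}\quad Q=gX\cup\{gs,gy\}.\]
The point $gs$ is at distance at least $R$ from the rest of $Q$, and at distance at least $\min\{R-\delta(W),K\}=K$ from the rest of $P$. It is not in the set being covered. So if it occurs in the cover, it lies in a member from each piece, and the cost is at least $R+K$. This gives \eqref{goal}.

If $gs$ does not occur, then $s$ lies in exactly one member $E\cup s$, with $\emptyset\neq E\subset X\cup gX$. This member costs $R+\delta(E\cup m)=R+\delta^*(E\cup y)$. Replace $s$ by $y$ and $gy$ by $y'$. We obtain a connected family covering $A\cup\{y,y'\}$, whose $\delta^*$-values add up to the original cost minus $R$. This gives \eqref{goal} again.
\end{proof}

\section{Products of conjugacy classes}\label{secprod}
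Given $g_1,\ldots,g_4$ that move maximally, we shall construct $t,s\in G$ such that $g_1t^{-1}g_2t$ and $g_3s^{-1}g_4s$ are conjugate. To a finite approximation of $t$ we attach an infinite diversity with an automorphism, which describes entire orbits of the eventual product. We do the same for $s$, and let the two sides take turns absorbing each other.

\begin{definition}
A \textnormal{\textbf{$\Z$-diversity}} is a countable non-empty diversity $V$ with an automorphism $c$. Let $S\subset V$ be finite and non-empty, and let $S\cup y$ be a diversity extending $S$ by a new point. The \textnormal{\textbf{free extension}} $V[y]$ with \textnormal{\textbf{support}} $S$ is glued from $V$ and the copies $c^nS\cup y_n$ of $S\cup y$, where the $y_n$, $n\in\Z$, are distinct new points. We put $cy_n=y_{n+1}$. We write $V\leq W$ if $W$ is obtained from $V$ by finitely many, possibly zero, free extensions.
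\end{definition}

By Lemma \ref{glue}, $V[y]$ is a $\Z$-diversity containing $V$, and it is rational if the data are. Since gluing may be carried out in stages, we have two further facts.
\begin{itemize}
\item[(F1)] $V[y]$ is unchanged if the support is enlarged to a finite set $S'\subset V$, where $S'\cup y$ is the free amalgam of $S'$ and $S\cup y$.
\item[(F2)] Two free extensions with supports in $V$ commute. Hence, by induction, if $V\leq W$ and $y$ has support in $V$, then $V[y]\leq W[y]$.
\end{itemize}

Fix $g,h\in G$ that move maximally, and let $t$ be an isomorphism from a finite non-empty set $D\subset\M$ onto a subset of $\M$. Write $x_n$ for $(x,n)\in D\times\Z$. Let $L(t)$ be the pseudo-diversity on $D\times\Z$ glued from the following pieces, for $j\in\Z$:
\begin{align*}
&D\times\{2j,2j+1\},&&\text{pulled back along }x_{2j}\mapsto x,\quad x_{2j+1}\mapsto gx;\\
&D\times\{2j+1,2j+2\},&&\text{pulled back along }x_{2j+1}\mapsto tx,\quad x_{2j+2}\mapsto htx.
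\end{align*}
Consecutive pieces overlap in a copy of $D$, so all pieces embed by Lemma \ref{glue}(iii). Let $V(t)$ be the subset $D\times2\Z$, with points at distance zero identified. It is a $\Z$-diversity under $cx_n=x_{n+2}$. We regard $D$ as a subdiversity of $V(t)$ through $x\mapsto x_0$. For $x,x',x''\in D$, the path $x_2,x_1',x_0''$ shows that
\begin{equation}\label{product}
d(cx,x'')\leq d(htx,tx')+d(gx',x''),
\end{equation}
where the left side is computed in $V(t)$ and the right side in $\M$. If $t'$ extends $t$, the inclusion of domains induces a natural map $V(t)\to V(t')$.

\begin{lemma}\label{step}
Let $t'$ be an isomorphism extending $t$ to $D'=D\cup y$, where $y\notin D$.
\begin{enumerate}
\item If $h$ moves $t'y$ maximally over $tD$, or $g$ moves $y$ maximally over $D$, then the natural map is an embedding and $V(t)\leq V(t')$.
\item If both hold, then $V(t')$ is the free extension of $V(t)$ with support $D$ determined by the diversity $D\cup y$.
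\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $h$ moves $t'y$ maximally over $tD$. Then the piece $D'\times\{2j+1,2j+2\}$ is glued from $D\times\{2j+1,2j+2\}$ and its two layers $D'\times\{2j+1\}$ and $D'\times\{2j+2\}$. These layers already occur in the neighbouring pieces. Hence $L(t')$ is glued from the pieces
\[D'\times\{2j,2j+1\}\quad\text{and}\quad D\times\{2j+1,2j+2\}\qquad(j\in\Z).\]
It is therefore obtained from $L(t)$ by attaching the disjoint pairs $\{y_{2j},y_{2j+1}\}$ along the sets $D\times\{2j,2j+1\}$. By Lemma \ref{glue}(iii), $L(t)$ embeds in $L(t')$.

The union of the two displayed pieces with $j=0$ meets the union of all the others in $S=D\times\{0,2\}$. By Lemma \ref{glue}(ii) and (i),
\begin{equation}\label{indep}
y_0\ind_S\,(D'\times2\Z)\setminus\{y_0\}.
\end{equation}
The shifts of \eqref{indep} hold as well. Adding the points $y_{2j}$ one at a time, we conclude that $D'\times2\Z$ is glued from $D\times2\Z$ and the sets $c^jS\cup y_{2j}$. If $d(y_0,S)=0$, then $V(t')=V(t)$. Otherwise $V(t')$ is a free extension of $V(t)$.

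If instead $g$ moves $y$ maximally over $D$, then $L(t')$ is glued from the pieces $D\times\{2j-2,2j-1\}$ and $D'\times\{2j-1,2j\}$. The same argument applies with $S=D\times\{-2,0\}$.

If both conditions hold, then $L(t')$ is glued from $L(t)$ and the layers $D'\times\{n\}$. So \eqref{indep} holds with $S=D\times\{0\}$, which gives (ii).
\end{proof}

\begin{lemma}\label{absorb}
Suppose $V(t)\leq W$, and let $F\subset W$ and $B\subset\M$ be finite. There are a finite partial isomorphism $t'$ extending $t$, with $B\subset\dom t'\cap\ran t'$, and an embedding of $\Z$-diversities $W\to V(t')$ extending the natural map on $V(t)$, under which $W\leq V(t')$ and $F\subset\dom t'$.
\end{lemma}
\begin{proof}
We use induction on the number of free extensions leading from $V(t)$ to $W$.

Suppose first that $W=V(t)$. We can add any point to the domain of $t$ by choosing an image that $h$ moves maximally over the old range. We can add any point to the range by choosing a preimage that $g$ moves maximally over the old domain. Lemma \ref{step}(i) applies to both moves, and they take care of $B$. Let $x\in\dom t$. Add $htx$ to the range, call its preimage $x'$, and add $gx'$ to the domain. By \eqref{product}, the point $cx$ now lies in the domain. Similarly, $c^{-1}x$ lies in the domain once we have added $x'=g^{-1}x$ to the domain and $h^{-1}tx'$ to the range. Every point of $F$ has the form $c^nx$ with $x\in\dom t$, so finitely many moves suffice.

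Now let $W=W_1[y]$ with support $S$, where $V(t)\leq W_1$ by fewer free extensions. By induction there is an extension $t_1$ of $t$ with $W_1\leq V(t_1)$ and $S\subset D_1:=\dom t_1$. Form the free amalgam of $D_1$ and $S\cup y$. Realise it over $D_1$ by a point that $g$ moves maximally over $D_1$, and realise its copy over $t_1D_1$ by a point that $h$ moves maximally over $t_1D_1$. Let $t_2$ extend $t_1$ by sending the first point to the second. By Lemma \ref{step}(ii) and (F1) we have $V(t_2)=V(t_1)[y]$. By (F2),
\[W=W_1[y]\leq V(t_1)[y]=V(t_2).\]
Finally apply the first case to $t_2$.
\end{proof}

\begin{prop}\label{meet}
If $g_1,g_2,g_3,g_4\in G$ move maximally, then there are $t,s\in G$ such that $g_1t^{-1}g_2t$ is conjugate to $g_3s^{-1}g_4s$.
\end{prop}
\begin{proof}
Write $V(\cdot)$ for the construction above with $(g,h)=(g_1,g_2)$, and $V'(\cdot)$ for the one with $(g,h)=(g_3,g_4)$. If $g_i$ moves $y$ maximally over $\{a\}$, then $d(y,g_iy)=2d(y,a)+d(a,g_ia)$, and $d(y,a)>0$ may be prescribed. So there are points $a_1,\ldots,a_4$ for which the four distances $d(a_i,g_ia_i)$ are equal. For the one-point maps $t_0\colon a_1\mapsto a_2$ and $s_0\colon a_3\mapsto a_4$, we may therefore identify $V(t_0)$ with $V'(s_0)$.

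Apply Lemma \ref{absorb} alternately to $V(t_k)\leq V'(s_k)$ and to $V'(s_k)\leq V(t_{k+1})$. This gives increasing sequences $(t_k)$ and $(s_k)$ and a chain
\[V(t_0)=V'(s_0)\leq V(t_1)\leq V'(s_1)\leq V(t_2)\leq\cdots\]
compatible with the natural maps. Let $(V,c)$ be its union. All terms are countable, so by bookkeeping we can choose the sets $F$ and $B$ to achieve two things. First, every point of $V$ eventually lies in the copy of $\dom t_k$ and in the copy of $\dom s_k$. Second, the domains and ranges of $\bigcup t_k$ and $\bigcup s_k$ contain $\U_\Q$, which is dense in $\M$. Then these unions extend to automorphisms $t$ and $s$ of $\M$.

The set $D=\bigcup\dom t_k$ is now identified with $V$, and \eqref{product} holds for all $x,x',x''\in D$. Letting $x'$ tend to $t^{-1}g_2tx$ and $x''$ tend to $g_1t^{-1}g_2tx$, we see that $c$ acts on $D$ as $g_1t^{-1}g_2t$. In the same way, $c$ acts on $D'=\bigcup\dom s_k$ as $g_3s^{-1}g_4s$. The isomorphism $D\to V\to D'$ extends to an automorphism of $\M$, and it conjugates the first product to the second.
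\end{proof}

For the lower bounds we need an involution, and an element that is not conjugate to its inverse.

\begin{lemma}\label{nonreal}
$G$ contains an involution, and an element $c$ of infinite order that no isometry of $(\M,d)$ conjugates to $c^{-1}$.
\end{lemma}
\begin{proof}
Let $A=\{p_i,q_i:i\in\Z/3\Z\}$. Put $d(p_i,p_j)=5$ and $d(q_i,q_j)=6$ for $i\neq j$, and $d(p_i,q_{i+k})=7+k$ for $k=0,1,2$. This is a metric whose isometry group is cyclic of order three, generated by the map $c$ that adds $1$ to each index. Letting $\delta$ be the diameter makes $V_0=(A,c)$ a $\Z$-diversity. Form a chain $V_0\leq V_1\leq\cdots$ of free extensions in which every rational one-point extension of every finite non-empty subset of the union is eventually used. The union has the rational extension property, so it is $\U_\Q$. Thus $c$ becomes an automorphism of infinite order of $\U_\Q$, and of its completion $\U$. The same construction, starting from a single point and with indices in $\Z/2\Z$ instead of $\Z$, gives an involution.

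We claim that for all $x,z\in\M$,
\begin{equation}\label{escape}
\liminf_{n\to\infty}d(x,c^nz)\geq d(x,A)+d(z,A).
\end{equation}
This is trivial on $V_0$. Suppose it holds on $V$, and let $V[y]$ have support $S$. Put $S_x=\{x\}$ for $x\in V$, and $S_x=c^kS$ for $x=y_k$. For $x,z\in V[y]$ and all large $n$, Lemma \ref{glue} gives
\[d(x,c^nz)=\min_{v\in S_x,\ v'\in S_z}\big(d(x,v)+d(v,c^nv')+d(v',z)\big),\]
so \eqref{escape} holds on $V[y]$. It passes to the completion because both sides are $1$-Lipschitz in $x$ and in $z$.

Taking $z=x$ in \eqref{escape} shows that $A$ is exactly the set of periodic points of $c$. An isometry conjugating $c$ to $c^{-1}$ would therefore preserve $A$, and so commute with $c$ on $A$. This is impossible, as $c$ has order three on $A$.
\end{proof}

We can now prove Theorem \ref{intro2}, which also completes the proof of Theorem \ref{intro1}.

\begin{theorem}\label{three}
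Let $G$ be $\aut(\U)$ or $\aut(\U_\Q)$, and let $C_1,\ldots,C_4$ be non-trivial conjugacy classes of $G$. Then $C_1C_2C_3\supseteq G\setminus\{1\}$ and $C_1C_2C_3C_4=G$. In particular $G$ is simple. On the other hand, there are non-trivial classes $I$ and $J$ with $I^2\not\supseteq G\setminus\{1\}$ and $I^2J\neq G$.
\end{theorem}
\begin{proof}
Let $f\neq1$ have conjugacy class $C$. By Propositions \ref{max} and \ref{meet}, the sets $C_1C_2$ and $CC_3^{-1}$ intersect. Hence $C_1C_2C_3$ meets $C$, and being invariant under conjugation it contains $f$.

In particular $C_4^3$ is infinite, so $C_4$ has more than one element. Given any $f\in G$, choose $g\in C_4$ with $g\neq f$. Then $fg^{-1}\in C_1C_2C_3$, so $f\in C_1C_2C_3C_4$.

Finally, let $I$ be the class of an involution and $J$ the class of $c^{-1}$, with $c$ as in Lemma \ref{nonreal}. A product of two involutions is conjugate to its inverse. Hence $c\notin I^2$ and $1\notin I^2J$.
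\end{proof}

It remains to treat the Urysohn metric space.

\begin{theorem}\label{metric}
Let $C_1,\ldots,C_4$ be conjugacy classes of unbounded elements of $\iso(\U,d)$. Then $C_1C_2C_3$ contains every unbounded isometry, and $C_1C_2C_3C_4=\iso(\U,d)$. There is a class $I$ of unbounded isometries such that $I^2$ omits an unbounded isometry.
\end{theorem}
\begin{proof}
Pseudometric spaces are glued by taking infima of lengths of paths. Maximality and Lemma \ref{glue} hold for this gluing too, and $\ind$ becomes the independence relation of \cite{TZ}. By \cite[Proposition 4.1]{TZ}, every unbounded isometry of the Urysohn space moves maximally with respect to it. The proofs of Lemmas \ref{step} and \ref{absorb} and of Proposition \ref{meet} use only maximality, Lemma \ref{glue}, the extension property and completeness. They therefore apply word for word to metric spaces, and the first assertion follows as in Theorem \ref{three}.

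By Lemma \ref{far}, all non-trivial elements of $\aut(\U)$ are unbounded. This applies to the involution of Lemma \ref{nonreal}, to $c$ and to $c^2$. If $I$ is the class of that involution in $\iso(\U,d)$, then $c\notin I^2$, which is the last assertion.

Finally, $C_4^3$ contains $c$ and $c^2$, which lie in different cosets of the normal subgroup of bounded isometries. So $C_4$ is not contained in a single coset. Given any isometry $f$, there is therefore $g\in C_4$ with $fg^{-1}$ unbounded, and then $f\in C_1C_2C_3C_4$.
\end{proof}

\end{document}
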